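\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gibbs and KMS states from dynamical stability:\\ two modes, or one universal field}
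\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A state of thermal equilibrium should survive weak contact with its surroundings. Blakaj, Caro, Kouraich, Malz, and Wolf showed that this requirement, imposed for all three-mode harmonic oscillators, forces the Gibbs form if the partition function is finite at all temperatures. We prove that two modes are enough and that the Hamiltonian can be any self-adjoint operator. The number two is optimal, and the result corrects their assertion that two modes are insufficient. We then show that one fixed environment, a bosonic field with arbitrarily soft modes, serves for every quantum system, finite or infinite. For any $C^*$-dynamical system in contact with this field we determine all stable states that are normal on each mode, whether correlated or not. They are the mixtures of products of KMS states at a common temperature, with an explicit condition on the zero-temperature component. Neither clustering nor asymptotic abelianness is assumed.
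\end{abstract}

\section{Introduction}

Equilibrium at inverse temperature $\beta$ is described by the \emph{Gibbs state}
\begin{equation}\label{eq:gibbs}
 \rho(\beta)=\frac{e^{-\beta H}}{\Tr[e^{-\beta H}]}
\end{equation}
when the trace is finite, and by a \emph{Kubo--Martin--Schwinger (KMS) state} when the system is infinitely extended \cite{HHW67}. Both prescriptions call for a derivation from physical requirements. \emph{Complete passivity} provides one, at the price of considering arbitrarily many copies of the system \cite{PW78,Len78}. \emph{Dynamical stability} provides another: a weak perturbation should leave an equilibrium state almost unchanged for all times.

For infinite systems, the stability approach goes back to Haag, Kastler, and Trych-Pohlmeyer \cite{HKT74}. Their theorem and its refinement \cite{BKR78} require time correlations or commutators to decay. So does the argument of Kossakowski, Frigerio, Gorini, and Verri \cite{KFGV77}, in which a small system serves as a thermometer. Other classes of perturbations are studied in \cite{CW87,Nar25}.

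For confined systems there is no such decay, and one uses stability in contact with a second system. Sorkin \cite{Sor79} obtained the canonical ensemble in this way from a sufficiently complex heat bath. Frigerio, Gorini, and Verri \cite{FGV86} called a state \emph{stable of order two} if every environment has a state with which it forms a stable product. They derived \eqref{eq:gibbs} from a stronger condition of order three. Blakaj, Caro, Kouraich, Malz, and Wolf \cite{BCKMW25} proved that order two is sufficient. Their theorem assumes that $\Tr[e^{-\beta H}]<\infty$ for all $\beta>0$, and it uses three-mode oscillators whose frequencies are tuned to $H$.

We strengthen this theorem in two steps.
\begin{enumerate}
\item \emph{Two modes suffice, for every self-adjoint $H$} (Theorem~\ref{thm:two}). At positive temperature, discreteness of the spectrum and finiteness of the partition function become conclusions. One mode does not suffice. This contradicts the two-mode part of \cite[Remark 3.3]{BCKMW25}, and we locate the error in Remark~\ref{rem:error}.
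\item \emph{One fixed field suffices, for every $C^*$-dynamical system} (Theorem~\ref{thm:field}). The field can be any collection of oscillators whose frequencies have infimum zero. We also drop the assumption that the joint state is a product. Stability implies that system and field are correlated only through a common random temperature.
\end{enumerate}
The second step needs a new kind of environment. Among those allowed in \cite{FGV86,BCKMW25}, no countable family works for all three-level systems (Remark~\ref{rem:countable}), and even the whole class fails for an infinite spin system (Proposition~\ref{prop:spin}).

On the technical side, the first result combines the resonance relations of \cite{FGV86} with the non-summability argument of \cite{BCKMW25}, for a more economical choice of frequencies. The second replaces exact resonances by slightly detuned ones, which we assemble into a single perturbation (Lemma~\ref{lem:key}). A soft mode is then used as an energy ladder, an idea familiar from quantum thermodynamics \cite{Abe14}. The mixture over temperatures is related to de Finetti theorems for states invariant under energy-preserving unitaries \cite{LC09,SC26}. Those concern many copies of one system, whereas our system occurs only once.

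\section{Preliminaries and Previous Results}

We first fix the framework and state the theorem to be improved. We then prove two lemmas on which both results rest.

\paragraph{Systems and Stability}
A \emph{system} is a unital $C^*$-algebra $\cA$ with a strongly continuous group $(\tau_t)_{t\in\mathbb R}$ of automorphisms. For $V=V^*\in\cA$, the perturbed dynamics is
\[
 \tau^V_t(O)=\Gamma_t\tau_t(O)\Gamma_t^*,\qquad \dot\Gamma_t=i\Gamma_t\tau_t(V),\quad \Gamma_0=1 .
\]

\begin{definition}[Stability of order one]\label{def:stable}
An invariant state $\omega$ is \emph{stable} if, for all $V=V^*\in\cA$ and $O\in\cA$,
\[
 \lim_{\lambda\to0}\,\sup_{t\ge0}\,\bigl|\omega(\tau_t^{\lambda V}(O))-\omega(O)\bigr|=0 .
\]
\end{definition}

A self-adjoint operator $H$ defines the system $\cA_H$ of all bounded operators $A$ for which $\tau_t(A)=e^{itH}Ae^{-itH}$ is norm continuous in $t$. This algebra contains the compact operators. A density matrix is \emph{stable with respect to $H$} if it is stable on $\cA_H$. The definition in \cite{FGV86,BCKMW25} allows all $H$-bounded $V$ and all bounded $O$. It is formally stronger, and Lemma~\ref{lem:typeI} shows that it is equivalent.

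Two Hamiltonians are combined into $K=H\otimes1+1\otimes H'$, and two systems into their minimal tensor product. The marginals of a stable state are stable, as one sees by taking $V$ and $O$ in one factor. We call $H$ \emph{admissible} if $\Tr[e^{-\beta H}]<\infty$ for all $\beta>0$.

\begin{definition}[Partners and stability of order two]
A state $\omega'$ of an environment is a \emph{partner} of $\omega$ if $\omega\otimes\omega'$ is stable. For an environment given by a Hamiltonian, partners are required to be density matrices. A state is \emph{stable of order two} if it has a partner for every admissible $H'$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1 and its proof]{BCKMW25}}]
If $H$ is admissible and a density matrix $\rho$ has a partner in every three-mode harmonic oscillator, then $\rho=\rho(\beta)$ for some $\beta\in(0,\infty]$. Here $\rho(\infty)$ is the normalized projection onto the ground space.
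\end{theorem}

\paragraph{Energy Transfer and the KMS Condition}
We use the following standard facts \cite[Sections 3.2.3 and 5.3]{BR}. For a Schwartz function $\varphi(E)=\int f(t)e^{itE}dt$, put $A[\varphi]=\int f(t)\tau_t(A)\,dt$. The \emph{Arveson spectrum} $\spec(A)$ is the smallest closed set such that $A[\varphi]=0$ whenever $\supp\varphi$ is disjoint from it. It consists of the energies that $A$ can transfer.

The elements with compact spectrum form a dense invariant $*$-algebra $\cA_c$, on which $\tau_z$ is defined and analytic for all $z\in\mathbb C$. In this algebra,
\[
 \spec(A^*)=-\spec(A),\quad \spec(AB)\subset\spec(A)+\spec(B),\quad \spec(A[\varphi])\subset\spec(A)\cap\supp\varphi .
\]
Rescaling the argument of $\varphi$ does not affect the bound $\|A[\varphi]\|\le\|f\|_1\|A\|$. Moreover, for $A\in\cA_c$ and a universal constant $c$,
\begin{align}
 \spec(A)\subset[-\eta,\eta]\quad&\Longrightarrow\quad\|\tau_t(A)-A\|\le c\,\eta|t|\,\|A\|,\label{eq:slow}\\
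 0\notin\spec(A)\quad&\Longrightarrow\quad \sup_t\Bigl\|\int_0^t\tau_s(A)\,ds\Bigr\|<\infty .\label{eq:osc}
\end{align}
In \eqref{eq:osc} the integral equals $\tau_t(A[\varphi])-A[\varphi]$, where $\varphi(E)=1/(iE)$ near $\spec(A)$.

If $\omega$ is invariant, Bochner's theorem gives positive measures $\nu^\pm$ on $\spec(A)$ whose Fourier transforms are $\omega(A^*\tau_t(A))$ and $\omega(\tau_t(A)A^*)$, respectively. Then
\begin{equation}\label{eq:bochner}
\begin{gathered}
 \omega(A[\varphi]^*A[\varphi])=\int|\varphi|^2d\nu^+,\qquad
 \omega(A[\varphi]A[\varphi]^*)=\int|\varphi|^2d\nu^-,\\
 \omega(\tau_{-i\beta}(A)A^*)=\int e^{\beta E}d\nu^-(E).
\end{gathered}
\end{equation}
For $0<\beta<\infty$, an invariant state is \emph{$\beta$-KMS} if
\begin{equation}\label{eq:kms}
 \omega(A^*A)=\omega(\tau_{-i\beta}(A)A^*)\qquad\text{for all }A\in\cA_c .
\end{equation}
Polarization turns this into the usual definition. An invariant state is a \emph{ground state} if $\omega(A^*A)=0$ for all $A\in\cA_c$ with $\spec(A)\subset(-\infty,0)$.

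\paragraph{Conserved and Almost Conserved Perturbations}
Definition~\ref{def:stable} contains no uniformity in $V$. It nevertheless controls sequences of perturbations that approach a resonance without reaching it.

\begin{lemma}\label{lem:key}
Let $\omega$ be stable and $O\in\cA$.
\begin{enumerate}
\item[(a)] If $V=V^*$ is invariant under $\tau$, then $\omega([V,O])=0$.
\item[(b)] If $V_n=V_n^*$ is a bounded sequence with $\spec(V_n)\subset[-\eta_n,\eta_n]\setminus\{0\}$ and $\eta_n\to0$, then $\omega([V_n,[V_n,O]])\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\omega(\tau_t^{\lambda V}(O))=\omega(e^{i\lambda tV}Oe^{-i\lambda tV})$. Let $\lambda\to0$ with $\lambda t=\theta$ fixed. Stability shows that this expression equals $\omega(O)$ for every $\theta$. Now differentiate at $\theta=0$.

(b) The functions $F_n(\theta)=\omega(e^{i\theta V_n}Oe^{-i\theta V_n})-\omega(O)$ are entire and locally bounded uniformly in $n$. By Vitali's theorem it suffices to show $F_n(\theta)\to0$ for each real $\theta$, because then $F_n''(0)\to0$. Suppose this fails. After rescaling and passing to a subsequence, $|F_n(1)|\ge\kappa>0$ for all $n$.

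Let $C=\sup_n\|V_n\|$ and $c_j=2^{-j^2}$. We choose times $t_j$ and indices $n_j$ inductively. Given $n_1,\dots,n_{j-1}$, put
\[
 W_j=c_j^{-1}\sum_{i<j}c_iV_{n_i},\qquad b_j=\sup_t\Bigl\|\int_0^t\tau_s(W_j)\,ds\Bigr\| .
\]
By \eqref{eq:osc}, $b_j$ is finite. Choose $t_j\ge j\max\{c_j^{-1},\,b_j(1+\|W_j\|)\}$, and then $n_j$ with $\eta_{n_j}t_j\le1/j$. Define
\[
 V=\sum_jc_jV_{n_j},\qquad \lambda_j=(c_jt_j)^{-1}\le1/j .
\]
Let $\Gamma$ belong to the perturbation $\lambda_jV$, and put $U(s)=\Gamma_{st_j}$ for $s\in[0,1]$. Then
\[
 U'(s)=iU(s)\bigl(V_{n_j}+w(s)+r(s)\bigr),\qquad w(s)=\tau_{st_j}(W_j),
\]
where $\|r(s)\|\le r_j:=cC/j+C\sum_{i>j}c_i/c_j$ by \eqref{eq:slow}, and $r_j\to0$. Therefore
\[
 U(1)e^{-iV_{n_j}}-1=i\int_0^1U(s)\bigl(w(s)+r(s)\bigr)e^{-isV_{n_j}}ds .
\]
The primitive $\int_0^sw$ has norm at most $b_j/t_j$. Integrating the term containing $w$ by parts gives
\[
 \|\Gamma_{t_j}-e^{iV_{n_j}}\|\le r_j+\frac{b_j}{t_j}\bigl(1+2C+\|W_j\|+r_j\bigr)\longrightarrow0 .
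\]
By \eqref{eq:slow}, the unitaries $U_j=\tau_{-t_j}(\Gamma_{t_j})$ also satisfy $\|U_j-e^{iV_{n_j}}\|\to0$. Since $\omega$ is invariant,
\[
 \omega(\tau_{t_j}^{\lambda_jV}(O))-\omega(O)=\omega(U_jOU_j^*)-\omega(O)=F_{n_j}(1)+o(1).
\]
This contradicts stability under the fixed perturbation $V$.
\end{proof}

As a first application we extend \cite[Theorem 1]{FGV86} to arbitrary Hamiltonians.

\begin{lemma}[Stable density matrices]\label{lem:typeI}
Let $K$ be self-adjoint. A density matrix $\varrho$ is stable with respect to $K$ if and only if $\varrho=h(K)$ for a function $h:\sigma(K)\to[0,1]$ that vanishes at every non-isolated point of $\sigma(K)$. In that case stability holds in trace norm and for all $K$-bounded perturbations.
\end{lemma}

\begin{proof}
Let $\varrho$ be stable. It is compact and commutes with $e^{itK}$, so the closure of its range is spanned by eigenvectors of $K$. By Lemma~\ref{lem:key}(a) it commutes with all finite-rank operators inside an eigenspace of $K$. Hence $\varrho=h(K)$, where $h$ vanishes off the eigenvalues.

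Suppose $K\psi=E\psi$ with $\|\psi\|=1$, and $E$ is not isolated. Choose disjoint compact intervals $I_n\not\ni E$ that shrink to $E$ and have nonzero spectral subspaces. Pick a unit vector $\phi_n$ in each of these subspaces. Lemma~\ref{lem:key}(b) applies to $V_n=\ketbra{\phi_n}{\psi}+\ketbra{\psi}{\phi_n}$ and $O=\ketbra\psi\psi$, and gives $h(E)-\langle\phi_n,\varrho\phi_n\rangle\to0$. The $\phi_n$ are orthonormal, so $h(E)=0$.

The converse and the last statement are proved in Appendix~\ref{app:functions}.
\end{proof}

\section{Two Modes Characterize Gibbs States}

A two-mode oscillator has the Hamiltonian $H'=\eps_1N_1+\eps_2N_2$, with frequencies $\eps_1,\eps_2>0$ and number operators $N_1,N_2$. These environments already decide stability of order two, with no hypothesis on the system.

\begin{theorem}\label{thm:two}
Let $H$ be any self-adjoint operator and $\rho$ a density matrix. The following are equivalent.
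\begin{enumerate}
\item[(i)] $\rho$ has a partner in every two-mode oscillator.
\item[(ii)] Either there is $\beta\in(0,\infty)$ with $\Tr[e^{-\beta H}]<\infty$ and $\rho=\rho(\beta)$, or $\inf\sigma(H)$ is an isolated eigenvalue of finite multiplicity and $\rho=\rho(\infty)$.
\item[(iii)] $\rho$ is stable of order two.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is trivial. For (ii)$\Rightarrow$(iii), let $\rho'$ be the Gibbs state of $H'$ at the same $\beta\in(0,\infty]$. Then $\rho\otimes\rho'$ is a function of $K$ supported on isolated eigenvalues, and Lemma~\ref{lem:typeI} applies.

Assume (i), and let $\rho'$ be a partner for the frequencies $\eps=(\eps_1,\eps_2)$. Lemma~\ref{lem:typeI} gives $\rho=f(H)$ and $\rho\otimes\rho'=h(K)$. It also shows that $\rho'$ is diagonal in the number basis, with populations $q(\bn)$ for $\bn\in\mathbb N_0^2$. We have
\begin{equation}\label{eq:resonance}
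 h(x+\eps\cdot\bn)=f(x)\,q(\bn)\qquad\text{for all }x\in\sigma(H),\ \bn\in\mathbb N_0^2 .
\end{equation}
Indeed, an isolated $x$ is an eigenvalue, and for a non-isolated $x$ both sides vanish. Let $e_1,e_2$ be the unit vectors of $\mathbb N_0^2$. Since $\sum_\bn q(\bn)=1$, there is no $d\ge1$ with
\begin{equation}\label{eq:impossible}
 q(\bn+de_1)\ge q(\bn)\qquad\text{for all }\bn .
\end{equation}

The function $f$ does not depend on the frequencies, and it attains its maximum at some $E_0$. Suppose that $x\in\sigma(H)$ and $x<E_0$. With $\eps_1=\eps_2=E_0-x$, equation \eqref{eq:resonance} gives $f(x)q(\bn+e_1)=f(E_0)q(\bn)$, which implies \eqref{eq:impossible}. Thus $E_0=\min\sigma(H)$. Shift $H$ so that $E_0=0$, and put $r=f/f(0)$.

Let $x,y\in\sigma(H)$ be positive, with $r(x)>0$. We claim that for all integers $b\ge0$ and $d\ge1$,
\begin{equation}\label{eq:claim}
 by<dx\quad\Longrightarrow\quad r(x)^d<r(y)^b ,
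\end{equation}
where $0^0=1$. To see this, choose the positive frequencies
\[
 \eps_1=x-\frac{by}{d},\qquad \eps_2=\frac yd .
\]
Then $y=d\eps_2$ and $x=\eps_1+b\eps_2$, so \eqref{eq:resonance} yields
\[
 q(\bn+de_2)=r(y)\,q(\bn),\qquad q(\bn+e_1+be_2)=r(x)\,q(\bn).
\]
Use the first relation $b$ times and the second $d$ times to obtain
\begin{equation}\label{eq:recursion}
 r(y)^b\,q(\bn+de_1)=q(\bn+de_1+bde_2)=r(x)^d\,q(\bn).
\end{equation}
If $r(y)^b\le r(x)^d$, this implies \eqref{eq:impossible}. The claim follows.

If $r$ vanishes on $\sigma(H)\setminus\{0\}$, we are in the second case of (ii). Otherwise fix $x>0$ with $r(x)>0$. Taking $b=0$ in \eqref{eq:claim} gives $r(x)<1$. Letting $d/b$ decrease to $y/x$ gives $r(y)^{1/y}\ge r(x)^{1/x}>0$ for every positive $y\in\sigma(H)$. We may therefore exchange $x$ and $y$, and equality holds. Thus $f(y)=f(0)e^{-\beta y}$ on all of $\sigma(H)$, for some $\beta\in(0,\infty)$. Since $f(H)$ has trace one, this is the first case of (ii).
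\end{proof}

\begin{remark}[The proposed two-mode counterexample]\label{rem:error}
In \cite[Remark 3.3]{BCKMW25}, a two-mode partner for a three-level system with incommensurable gaps is defined through the resonance relations and then normalized. The normalization can fail. Take $H=\operatorname{diag}(0,1,\sqrt2)$, populations proportional to $(1,e^{-1},e^{-6/5})$, and $\eps=(\sqrt2-\frac43,\frac13)$. Equation \eqref{eq:recursion} with $b=4$ and $d=3$ reads $q(\bn+3e_1)=e^{2/5}q(\bn)$, which has no nonzero summable solution. The main theorem of \cite{BCKMW25} is not affected.
\end{remark}

\begin{remark}[Two is optimal]
The one-mode example of \cite[Remark 3.3]{BCKMW25} is valid for decreasing populations. Let $H=\operatorname{diag}(0,1,\sqrt2)$ and $p_0>p_1>p_2>0$. At most one of the three gaps is an integer multiple of a given frequency $\eps$. If $E_j-E_i=m\eps>0$, take $q(n)\propto(p_j/p_i)^{n/m}$, and if there is no such gap, take any $q$. The product state is a function of $K$, hence stable.
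\end{remark}

\begin{remark}[Admissible environments must be tuned]\label{rem:countable}
A countable family of admissible Hamiltonians has only countably many energy gaps. Choose $s>0$ such that neither $s$ nor $2s$ is among them, and let $H=\operatorname{diag}(0,s,2s)$. For every $H'$ in the family, each state $f(H)\otimes g(H')$ is a function of $K$. So every stationary state of $H$ has a partner in every member of the family.
\end{remark}

\section{A Single Field Characterizes KMS States}

We now use one environment for all systems. Fix frequencies $\eps_k>0$, $k\in\mathbb N$, with
\[
 \inf_k\eps_k=0,
\]
for instance $\eps_k=1/k$. Let $\mathcal T$ be the $C^*$-algebra generated by the shift $S|n\rangle=|n+1\rangle$ on $\ell^2(\mathbb N_0)$. It contains the compact operators. The \emph{field} is the system $\cB=\bigotimes_k\mathcal T$ with the oscillator dynamics $S_k\mapsto e^{it\eps_k}S_k$.

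For finitely supported $\bn$, write $S^\bn=\prod_kS_k^{n_k}$. Then $Q_\bn=S^\bn S^{*\bn}$ projects onto the event that $N_k\ge n_k$ for all $k$. The elements $S^\bm S^{*\bn}$ span a dense subalgebra of $\cB$. For $\beta\in(0,\infty]$, the product $\gamma_\beta$ of the one-mode Gibbs states is given by
\[
 \gamma_\beta(S^\bm S^{*\bn})=\delta_{\bm,\bn}\,e^{-\beta\,\eps\cdot\bn}\qquad(\infty\cdot0=0).
\]
A state is \emph{regular} if its restriction to each mode is a density matrix. We omit tensor signs when no confusion can arise.

Zero temperature needs one more notion. Let $\omega$ be a ground state with GNS triple $(\mathcal H,\pi,\Psi)$, and put $\cM=\pi(\cA)''$. The dynamics is implemented by a generator $L\ge0$ with $L\Psi=0$ and $e^{itL}\in\cM$ \cite[Proposition 5.3.19]{BR}.

\begin{definition}[Rigid ground states]\label{def:rigid}
A ground state $\omega$ is \emph{rigid} if $\phi_n(\pi(O))\to\omega(O)$ for all $O\in\cA$ whenever $\phi_n$ are normal states of $\cM$ that agree with $\omega$ on the center of $\cM$ and satisfy $\phi_n(L)\to0$.
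\end{definition}

Rigidity means that no observable can be changed appreciably at vanishing energy cost. It holds, for example, if $0$ is a simple isolated eigenvalue of $L$. It fails for a finite system with a degenerate lowest level.

\begin{theorem}\label{thm:field}
Let $(\cA,\tau)$ be any system. A regular state $\Omega$ of $\cA\otimes\cB$ is stable if and only if
\begin{equation}\label{eq:mixture}
 \Omega=\int_{(0,\infty]}\omega_\beta\otimes\gamma_\beta\;d\mu(\beta),
\end{equation}
where $\mu$ is a probability measure, $\omega_\beta$ is a $\beta$-KMS state for $\beta<\infty$, and $\omega_\infty$ is a rigid ground state. The states $\omega_\beta$ are defined for $\mu$-almost all $\beta$, and $\beta\mapsto\omega_\beta(A)$ is $\mu$-measurable for each $A$.

In particular, a state of $\cA$ has a regular partner in the field if and only if it is $\beta$-KMS for some $\beta\in(0,\infty)$ or is a rigid ground state.
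\end{theorem}

The proof uses finitely many modes as a probe. For a finite set $I$ of modes and $\bn\in\mathbb N_0^I$, let $P_\bn=\ketbra\bn\bn$ act on the modes in $I$.

\begin{lemma}[Detailed balance]\label{lem:balance}
Let $\Omega$ be stable, let $\bn\ne\bn'$ belong to $\mathbb N_0^I$, and put $D=\eps\cdot(\bn-\bn')$. Let $X_j,Y_j$ be bounded sequences whose terms act on the system and on finitely many modes outside $I$. Suppose their spectra lie in $[D-\eta_j,D+\eta_j]$, where $0<\eta_j\to0$. Then
\[
 \Omega(X_j^*Y_jP_\bn)-\Omega(Y_jX_j^*P_{\bn'})\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By polarization we may take $Y_j=X_j$. Choose a mode $l\notin I$ on which $X_j$ does not act and with $\eps_l\le\eta_j$. Choose a power $R_j$ of $S_l$ that transfers an energy in $[2\eta_j,3\eta_j]$. For $Z_j=X_jR_j$ or $Z_j=X_jR_j^*$, the operator
\[
 V_j=Z_j\ketbra{\bn'}{\bn}+Z_j^*\ketbra{\bn}{\bn'}
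\]
has spectrum in $[-4\eta_j,-\eta_j]\cup[\eta_j,4\eta_j]$. It satisfies
\[
 [V_j,[V_j,P_\bn]]=2Z_j^*Z_jP_\bn-2Z_jZ_j^*P_{\bn'} .
\]
We apply Lemma~\ref{lem:key}(b) to both choices of $Z_j$. Since $R_j^*R_j=1\ge R_jR_j^*$, this gives
\begin{align*}
 \Omega(X_j^*X_jP_\bn)&=\Omega(X_jX_j^*R_jR_j^*P_{\bn'})+o(1)\le\Omega(X_jX_j^*P_{\bn'})+o(1),\\
 \Omega(X_jX_j^*P_{\bn'})&=\Omega(X_j^*X_jR_jR_j^*P_\bn)+o(1)\le\Omega(X_j^*X_jP_\bn)+o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
In Steps 1--5, $\Omega$ is regular and stable.

\medskip\noindent\emph{Step 1: The field is diagonal.}
Let $O=AS^\bm S^{*\bn}$ with $A\in\cA$ and $m_k\ne n_k$ for some $k$. Let $P_j$ project onto $N_k=j$. Lemma~\ref{lem:key}(a) gives $\Omega(OP_j)=\Omega(P_jOP_j)=0$. Summing over $j$ and using regularity, we find $\Omega(O)=0$. So $\Omega$ is determined by the numbers $\Omega(AQ_\bn)$.

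\medskip\noindent\emph{Step 2: These numbers depend on $\bn$ only through the energy.}
Let $\bn\ne0$ be supported in $I$. Take any modes $k_j$ and integers $r_j$ with $\eps_{k_j}\to0$ and $r_j\eps_{k_j}\to\eps\cdot\bn$, and put $X_j=S_{k_j}^{r_j}$. Let $A_j=A[\varphi(j\,\cdot)]$, where $\varphi\in C_c^\infty(-1,1)$ and $\varphi(0)=1$. Invariance of $\Omega$ gives $\Omega(A_jZ)=\Omega(AZ)$ for every invariant $Z\in\cB$.

Apply Lemma~\ref{lem:balance} to $X_j$, $Y_j=A_jX_j$, and the configurations $\bm+\bn$ and $\bm$ in $\mathbb N_0^I$. The result is
\[
 \Omega(AP_{\bm+\bn})=\lim_j\Omega(AX_jX_j^*P_\bm).
\]
The terms on the right are bounded by $\|A\|\Omega(P_\bm)$. By regularity and dominated convergence we may sum over $\bm$:
\begin{equation}\label{eq:tail}
 \Omega(AQ_\bn)=\lim_j\Omega\bigl(AS_{k_j}^{r_j}S_{k_j}^{*r_j}\bigr).
\end{equation}
Now let $A\ge0$. Using the same modes $k_j$ for different $\bn$, we see from \eqref{eq:tail} that $\Omega(AQ_\bn)=G(\eps\cdot\bn)$ for a non-increasing function $G\ge0$. Its domain, the set of all energies $\eps\cdot\bn$, is dense in $[0,\infty)$.

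\medskip\noindent\emph{Step 3: Decomposition according to temperature.}
Let $G_+(x)$ be the limit of $G$ at $x$ from the right. Given $x_0,\dots,x_p>0$, approximate each $x_i$ strictly from above by an energy $r_i\eps_{k_i}$, using distinct modes $k_0,\dots,k_p$. Let $Q^{(i)}$ project onto $N_{k_i}\ge r_i$. Expanding the inequality $\Omega\bigl(AQ^{(0)}\prod_{i=1}^p(1-Q^{(i)})\bigr)\ge0$ and passing to the limit gives
\[
 \sum_{J\subset\{1,\dots,p\}}(-1)^{|J|}\,G_+\Bigl(x_0+\sum_{i\in J}x_i\Bigr)\ge0 .
\]
By Bernstein's theorem in its finite-difference form \cite[Chapters 1 and 4]{SSV12}, a nonnegative function on $(0,\infty)$ satisfying all these inequalities is the Laplace transform of a positive measure $M_A$ on $[0,\infty)$. In particular $G_+$ is continuous, so monotonicity gives $G=G_+$ at all positive energies. Regularity gives $G_+(x)\to0$ as $x\to\infty$, so $M_A(\{0\})=0$. Placing the remaining mass $G(0)-G_+(0)\ge0$ at $\beta=\infty$, we obtain
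\begin{equation}\label{eq:laplace}
 \Omega(AQ_\bn)=\int_{(0,\infty]}e^{-\beta\,\eps\cdot\bn}\,dM_A(\beta)\qquad\text{for all }\bn .
\end{equation}

A finite measure on $(0,\infty]$ is determined by the moments of $e^{-\beta\eps_1}\in[0,1)$. Hence $M_A$ is unique, so it is additive and positively homogeneous in $A$, and $M_{\tau_t(A)}=M_A$. Put $\mu=M_1$. For each Borel set $B$, the map $A\mapsto M_A(B)$ thus extends to an invariant positive functional $M(B)$ of norm $\mu(B)$.

Fix a free ultrafilter on $\mathbb N$. For finite $\beta\in\supp\mu$, let $\omega_\beta$ be the weak$^*$ limit along it of the states $M(B_n)/\mu(B_n)$, where $B_n=(0,\infty)\cap[\beta-\frac1n,\beta+\frac1n]$. If $\mu(\{\infty\})>0$, let $\omega_\infty=M(\{\infty\})/\mu(\{\infty\})$. All these states are invariant. By the differentiation theorem for measures on the line, $\beta\mapsto\omega_\beta(A)$ is a density of $M_A$ with respect to $\mu$. Step 1 and \eqref{eq:laplace} now give \eqref{eq:mixture}.

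\medskip\noindent\emph{Step 4: A soft mode as an energy ladder.}
Let $A\in\cA_c$. Take a mode $l$ and levels $n\ne n'$ such that $D=(n-n')\eps_l$ exceeds $\max\spec(A)$. Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\varphi(x-m)^2=1$ for all $x$. For a mode $k\ne l$ with small frequency $\eps=\eps_k$, define
\[
 \varphi_m(E)=\varphi\Bigl(\frac{D-E}{\eps}-m\Bigr),\qquad A_m=A[\varphi_m],\qquad X=\sum_{m\ge1}A_m\otimes S_k^m .
\]
Only finitely many $A_m$ are nonzero, and for small $\eps$ they all have $m\ge1$. By construction, $\spec(X)\subset[D-\eps,D+\eps]$.

The norm of $X$ is bounded independently of $\eps$. To see this, write $\varphi(x)=\int f(s)e^{-isx}ds$ with a Schwartz function $f$. Then
\[
 A_m=\int e^{ims}g(s)\,ds,\qquad g(s)=f(s)\,e^{-isD/\eps}\,\tau_{s/\eps}(A).
\]
Comparing Fourier coefficients gives $\sum_mA_me^{-ims}=2\pi\sum_{p\in\mathbb Z}g(s+2\pi p)$. As $S_k$ is a restriction of the bilateral shift,
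\[
 \|X\|\le\sup_s\Bigl\|\sum_mA_me^{-ims}\Bigr\|\le2\pi\|A\|\sup_s\sum_{p\in\mathbb Z}|f(s+2\pi p)| .
\]

Let $P_n$ project onto $N_l=n$, and put $p_n(\beta)=\gamma_\beta(P_n)=(1-e^{-\beta\eps_l})e^{-n\beta\eps_l}$. Let $\nu_\beta^\pm$ be the measures in \eqref{eq:bochner} for $A$ and $\omega_\beta$. From \eqref{eq:mixture} and $\sum_m\varphi_m^2=1$ we get
\begin{align*}
 \Omega(X^*XP_n)&=\int p_n(\beta)\,\omega_\beta(A^*A)\,d\mu(\beta),\\
 \Omega(XX^*P_{n'})&=\int p_{n'}(\beta)\int\sum_{m\ge1}e^{-\beta m\eps}\varphi_m(E)^2\,d\nu_\beta^-(E)\,d\mu(\beta).
\end{align*}
The sum over $m$ is at most one and vanishes for $\beta=\infty$. For finite $\beta$ it tends to $e^{-\beta(D-E)}$ on $\spec(A)$ as $\eps\to0$, and $p_{n'}(\beta)e^{-\beta D}=p_n(\beta)$. Lemma~\ref{lem:balance}, dominated convergence, and \eqref{eq:bochner} therefore yield
\begin{equation}\label{eq:master}
 \int_{(0,\infty]}p_n(\beta)\,\omega_\beta(A^*A)\,d\mu(\beta)
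 =\int_{(0,\infty)}p_n(\beta)\,\omega_\beta(\tau_{-i\beta}(A)A^*)\,d\mu(\beta).
\end{equation}

\medskip\noindent\emph{Step 5: The components are KMS or ground states.}
Take $l=1$ and $n'=0$. Then \eqref{eq:master} holds for all $n\ge n_0$, for some $n_0\ge1$, and $p_n(\infty)=0$. Put $C(\beta)=A^*A-\tau_{-i\beta}(A)A^*$. All moments of $e^{-\beta\eps_1}$ vanish for the finite signed measure $p_{n_0}(\beta)\,\omega_\beta(C(\beta))\,d\mu(\beta)$ on $(0,\infty)$. So $\omega_\beta(C(\beta))=0$ almost everywhere.

The exceptional set could depend on $A$, and we remove it as follows. Fix a finite $\beta_0\in\supp\mu$ and average the identity over the intervals $B_n$ around $\beta_0$. Since $C(\beta)$ is norm continuous, $M(B_n)(C(\beta_0))/\mu(B_n)\to0$. Thus $\omega_{\beta_0}(C(\beta_0))=0$ for every $A\in\cA_c$, which is \eqref{eq:kms}.

Next let $\spec(A)\subset(-\infty,0)$. Choose $l$ with $-\eps_l>\max\spec(A)$, and take $n=0$ and $n'=1$. The contributions of finite $\beta$ cancel in \eqref{eq:master}, leaving $\mu(\{\infty\})\,\omega_\infty(A^*A)=0$. So $\omega_\infty$, if present, is a ground state.

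\medskip\noindent\emph{Step 6: Rigidity and the converse.}
We use Araki's perturbation theorem \cite{Ara73}, \cite[Section 5.4.1]{BR}. For a $\beta$-KMS state $\Phi$ with $0<\beta<\infty$ and for $V=V^*$, it provides states $\Phi_\lambda$ that are invariant under the dynamics perturbed by $\lambda V$ and satisfy $\|\Phi_\lambda-\Phi\|\to0$. The perturbed evolution of $\Phi$ stays within $2\|\Phi_\lambda-\Phi\|$ of $\Phi$, so $\Phi$ is stable.

This applies to $\Phi=\omega_\beta\otimes\gamma_\beta$. By dominated convergence, the part of \eqref{eq:mixture} with $\beta<\infty$ always satisfies the condition of Definition~\ref{def:stable}. Hence a mixture of KMS and ground states of the form \eqref{eq:mixture} is stable exactly when $\mu(\{\infty\})=0$ or $\omega_\infty\otimes\gamma_\infty$ is stable. By Proposition~\ref{prop:zero}, the latter is equivalent to rigidity of $\omega_\infty$. This proves both directions.

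Finally, if $\Omega=\omega\otimes\omega'$ is regular and stable, uniqueness in \eqref{eq:laplace} gives $M_A=\omega(A)\mu$. All $\omega_\beta$ then equal $\omega$, and the last statement follows.
\end{proof}

For Hamiltonians, the theorem gives a Gibbs state postulate that needs neither tuning nor a product assumption.

\begin{corollary}
Let $H$ be any self-adjoint operator and $\Omega$ a stable regular state of $\cA_H\otimes\cB$ whose marginal on the system is a density matrix $\rho$. Then $\rho=\int\rho(\beta)\,d\mu(\beta)$ is a mixture of Gibbs states with $\beta\in(0,\infty]$. If $\Omega$ is a product state, $\rho$ is a single Gibbs state.
\end{corollary}

\begin{proof}
Choose increasing finite-rank projections $R_j$ with $\Tr[\rho R_j]\to1$. By \eqref{eq:mixture}, $\omega_\beta(R_j)\to1$ for almost all $\beta$, and these $\omega_\beta$ are given by density matrices $\rho_\beta$. Let $\phi,\psi$ have compact spectral support, and insert $A=\ketbra\psi\phi$ in \eqref{eq:kms}. This gives
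\[
 \|\psi\|^2\langle\phi,\rho_\beta\phi\rangle=\langle\phi,e^{-\beta H}\phi\rangle\,\langle\psi,\rho_\beta e^{\beta H}\psi\rangle ,
\]
so $\rho_\beta\propto e^{-\beta H}$ for finite $\beta$. The ground state condition, applied to the same operators, confines $\rho_\infty$ to the ground space. By Lemma~\ref{lem:typeI}, $\rho$ is a function of $H$. Hence so is $\rho_\infty$, and $\rho_\infty=\rho(\infty)$. For a product state, all $\rho_\beta$ equal $\rho$.
\end{proof}

For infinite systems, the field cannot be replaced by the class of all admissible environments.

\begin{proposition}[Admissible environments do not suffice]\label{prop:spin}
An infinite chain of qubits has a dynamics and a state that is stable of order two but is neither a ground state nor $\beta$-KMS for any $\beta>0$.
\end{proposition}

\begin{proof}
Let $\cA=\bigotimes_{k\in\mathbb N}M_2(\mathbb C)$, with its unique tracial state $\tr$. Number the nonempty binary words $w$ by distinct positive integers $c(w)$. Let $P_w$ project onto the event that the chain begins with $w$, and define
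\[
 H=\sum_w4^{-c(w)}P_w\in\cA,\qquad \tau_t(A)=e^{itH}Ae^{-itH}.
\]
Regard $H$ as a continuous function on $\{0,1\}^{\mathbb N}$. Expansions in base four with digits at most two are unique. Hence $H(s)+H(s')=H(u)+H(u')$ implies $\{s,s'\}=\{u,u'\}$. So $H$ is injective, and two distinct translates of $\sigma(H)$ share at most one point. In particular, the distribution $m$ of $H$ under $\tr$ has no atoms.

Put $\omega=\tr(f(H)\,\cdot\,)$ with $f(x)\propto1+x$. Uniqueness of the trace implies that the only $\beta$-KMS state has density proportional to $e^{-\beta H}$, so $\omega$ is not $\beta$-KMS. It is not a ground state either, because it is faithful and $\tau$ is nontrivial.

Let $H'$ be admissible and $g(H')$ a density matrix. Consider $K$ in the algebra $\cN=\pi_{\tr}(\cA)''\,\bar\otimes\,B(\mathcal H')$ with the trace $\tr\otimes\Tr$. Its distribution $m_K$ is a locally finite sum of translates of $m$. Distinct translates overlap only in null sets. Thus $h(x+E')=f(x)g(E')$ defines a function $h\in L^1(m_K)$ with $f(H)\otimes g(H')=h(K)$. Since $C_c(\mathbb R)$ is dense in $L^1(m_K)$, Lemma~\ref{lem:functions} shows that $g(H')$ is a partner of $\omega$.
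\end{proof}

\appendix

\section{Stability of Functions of the Hamiltonian}\label{app:functions}

The following criterion covers both Lemma~\ref{lem:typeI} and Proposition~\ref{prop:spin}.

\begin{lemma}\label{lem:functions}
Let $\cN$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$, and let $K$ be self-adjoint and affiliated with $\cN$. Suppose $\varrho$ is a trace-norm limit of operators $h_j(K)$, where $h_j\in C_c(\mathbb R)$ is real and the support projection of $h_j(K)$ has finite trace $d_j$. Then
\[
 \lim_{\lambda\to0}\,\sup_t\,\bigl\|e^{-it(K+\lambda V)}\varrho\,e^{it(K+\lambda V)}-\varrho\bigr\|_1=0
\]
for every $V=V^*\in\cN$. If $\cN=B(\mathcal H)$, this also holds for every self-adjoint $K$-bounded $V$.
\end{lemma}

\begin{proof}
For small $\lambda$, the operator $K+\lambda V$ is self-adjoint, and it tends to $K$ in the norm resolvent sense. Hence $\delta_j(\lambda)=\|h_j(K+\lambda V)-h_j(K)\|\to0$ \cite[Theorem VIII.20]{RS80}. The unitary $U=e^{it(K+\lambda V)}$ commutes with $h_j(K+\lambda V)$. So $U^*h_j(K)U-h_j(K)$ has norm at most $2\delta_j(\lambda)$, and its support has trace at most $2d_j$. Therefore
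\[
 \|U^*\varrho\,U-\varrho\|_1\le2\|\varrho-h_j(K)\|_1+4d_j\delta_j(\lambda).
\]
Let $\lambda\to0$ and then $j\to\infty$.
\end{proof}

If a density matrix $h(K)$ is supported on isolated eigenvalues, each populated eigenvalue has finite multiplicity. Keeping finitely many of them gives the required approximations. This completes the proof of Lemma~\ref{lem:typeI}.

\section{The Case of Zero Temperature}

Soft modes can absorb entropy at almost no energy cost. In contact with their vacuum, a ground state is therefore exposed to all of its low-energy excitations. We use the notation of Definition~\ref{def:rigid} and suppress $\pi$.

\begin{proposition}\label{prop:zero}
Let $\omega$ be a ground state. Then $\Omega=\omega\otimes\gamma_\infty$ is stable if and only if $\omega$ is rigid.
\end{proposition}

\begin{proof}
Suppose $\omega$ is rigid. In the GNS representation of $\Omega$, the generator is $K=L+\sum_k\eps_kN_k$, and it annihilates the cyclic vector $\Xi$. For $\Xi_t=e^{-it(K+\lambda V)}\Xi$, conservation of $K+\lambda V$ gives
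\[
 \langle\Xi_t,K\Xi_t\rangle\le2|\lambda|\,\|V\| .
\]
The center of $\cM$ commutes with $K$ and $V$, so its expectation values are conserved. Take any $\lambda_n\to0$ and any times $t_n$. By rigidity, the marginals of the evolved states on $\cA$ converge to $\omega$. Each fixed mode is in its vacuum with probability tending to one. The evolved states thus converge weak$^*$ to $\Omega$, which proves stability.

Conversely, let $\Omega$ be stable, let $\phi_n$ be as in Definition~\ref{def:rigid}, and let $O\in\cA$ with $0\le O\le1$. It suffices to show $\limsup_n\phi_n(O)\le\omega(O)$, since we may also apply this to $1-O$. Choose $\eta=\eta_n\to0$ with $\phi_n(L)/\eta\to0$. Put $P=1_{[0,\eta]}(L)\in\cM$ and $T=POP$. Then $\phi_n(T)=\phi_n(O)+o(1)$.

For $i\ge0$, let $c_i$ be the central support of $p_i=P\,1_{[i\eta,\infty)}(T)$. These projections decrease and vanish for large $i$. Also $c_0=1$, because $P\Psi=\Psi$ and $\Psi$ is cyclic. Define
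\[
 z=\sum_ii\eta\,(c_i-c_{i+1}),\qquad p=\sum_i(c_i-c_{i+1})\,p_i .
\]
Then $z$ is central, $p\le P$ has central support one, $pOp\ge zp$, and $T\le z+\eta$. By comparison of projections and a maximality argument, there are partial isometries $v_a\in\cM$ with $\sum_av_a^*v_a=P$ and $v_av_a^*\le p$. They satisfy
\begin{equation}\label{eq:kraus}
 \sum_a\omega(v_a^*v_aO)=\omega(O),\qquad
 \sum_a\omega(v_a^*Ov_a)\ge\omega(z)=\phi_n(z)\ge\phi_n(O)-o(1).
\end{equation}
Keep finitely many $v_a$, so that both sums change by at most $\eta$.

By Kaplansky's density theorem for matrices over $\cM$, the column $(v_a)$ is a strong limit of columns over $\cA$ of norm at most two. Apply to these the map $A\mapsto A[\chi(\cdot/\eta)]$, where $\chi\in C_c^\infty(-2,2)$ equals one near $[-1,1]$. This map is strongly continuous on bounded sets, and it fixes each $v_a=Pv_aP$. We obtain $A_a\in\cA$ with $\spec(A_a)\subset[-2\eta,2\eta]$ and with $\|\sum_aA_a^*A_a\|$ bounded independently of $n$, for which \eqref{eq:kraus} holds up to $o(1)$.

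Choose a mode $k$ so soft that there are distinct levels $m_a$ with $m_a\eps_k\in[3\eta,4\eta]$. On this mode, put
\[
 Y=\sum_aA_a\otimes\ketbra{m_a}{0},\qquad V_n=Y+Y^* .
\]
Then $\|Y\|^2=\|\sum_aA_a^*A_a\|$ and $\spec(V_n)\subset[-6\eta,-\eta]\cup[\eta,6\eta]$. Moreover,
\begin{align*}
 \tfrac12\Omega([V_n,[V_n,O]])&=\operatorname{Re}\sum_a\omega(A_a^*A_aO)-\sum_a\omega(A_a^*OA_a)\\
 &\le\omega(O)-\phi_n(O)+o(1).
\end{align*}
The left side tends to zero by Lemma~\ref{lem:key}(b). Hence $\limsup_n\phi_n(O)\le\omega(O)$.
\end{proof}

\end{document}
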